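\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

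\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{On Twisted Central $L$-values of Unitary Groups:\\ Almost All Generic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a generic global Arthur parameter of the quasi-split unitary group $\RU_n$ of a quadratic extension $E/F$ of number fields. Jiang and Zhang conjectured that $L(\frac12,\phi\times\chi)\neq0$ for some automorphic character $\chi$ of $\RU_1$. They proved this for $n\le4$, and derived the general case from a conjecture on subregular Fourier coefficients. For every $n$ and every $E/F$, we prove the non-vanishing for all parameters of level $\Fq$ apart from a proportion $O(\Nm\Fq^{-1+\eps})$. The parameters need not be cohomological or tempered. We also count the non-vanishing twists, obtain simultaneous non-vanishing, and show that the conjecture on subregular coefficients is false in every even dimension $n\ge4$.
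\end{abstract}

\section{Introduction}

Let $E/F$ be any quadratic extension of number fields, and let $\RU_n$ be its quasi-split unitary group in $n$ variables. A generic global Arthur parameter of $\RU_n$ is an isobaric sum $\phi=\tau_1\boxplus\cdots\boxplus\tau_k$, on $\GL_n(\BA_E)$, of distinct conjugate self-dual cuspidal representations \cite{Mok}. We use the $L$-embedding for which the $\tau_i$ are conjugate symplectic, which is the case governed by the Gan--Gross--Prasad conjecture \cite{GGP}. An automorphic character $\chi$ of $\RU_1$ gives the Hecke character $\chi_E(x)=\chi(x/\bar x)$, and all members $\pi$ of the packet of $\phi$ share the $L$-function
$$
L(s,\pi\times\chi)=L(s,\phi\times\chi):=L(s,\phi\otimes\chi_E).
$$

\begin{conj}[{\cite[Conjecture 1.1]{JZ}}]\label{conj-nv}
Every generic parameter $\phi$ of $\RU_n$ satisfies $L(\half,\phi\times\chi)\ne0$ for some automorphic character $\chi$ of $\RU_1$.
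\end{conj}

For $n=2$, Waldspurger's formula \cite{Wa} makes this a question about toric periods. Jiang and Zhang proved the conjecture for $n\le4$ by producing a non-zero Bessel period on $\RU_{2,2}$ \cite[Theorem 1.3]{JZ}, and we know of no published unconditional result for general $\phi$ in higher rank. The parallel problem for Dirichlet twists of cusp forms on $\GL_n$ has likewise been solved up to $n=4$ \cite{RY}. Non-vanishing in a family of forms of growing level was obtained for $\RU_3\times\RU_2$ in \cite{MRY}.

We treat all $n$, ordering the parameters by level. Let $S$ be a finite set of places of $F$ containing the archimedean ones, let $B\ge1$, and let $\Fq$ be an ideal of $\CO_F$ prime to $S$, of norm $q=\Nm\Fq$. Denote by $\Phi_n(\Fq)$ the set of generic parameters $\phi$ of $\RU_n$ such that:
\begin{enumerate}
\item $\phi$ has local analytic conductor at most $B$ at the places above $S$;
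\item $\phi_v$ has depth at most $\ord_v(\Fq)-1$ for $v\mid\Fq$;
\item $\phi$ is unramified at all other places.
\end{enumerate}
This is the family attached to the principal congruence subgroup of level $\Fq$. For a given $S$, every generic parameter lies in $\Phi_n(\Fq)$ for suitable $B$ and $\Fq$. Put $b_n=n(n+1)/2$.

\begin{thm}\label{th-main}
Let $n\ge4$. There is a finite set $S_0$ of places, depending only on $E/F$ and $n$, with the following property. Fix $S\supset S_0$, a sufficiently large $B$, and $\eps>0$. Then $\Phi_n(\Fq)$ has $q^{b_n+o(1)}$ elements as $q\to\infty$, and Conjecture \ref{conj-nv} holds for all but $O(q^{b_n-1+\eps})$ of them.
\end{thm}

The archimedean components are only required to be bounded, so Maass forms are included, and the Ramanujan conjecture is not assumed. As in \cite{JZ}, we use the endoscopic classification \cite{Mok,KMSW}.

Jiang and Zhang also raise the question of how many characters work, and they derive simultaneous non-vanishing from their conjecture \cite[Corollary 1.2]{JZ}. The following refinement addresses both points.

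\begin{thm}\label{th-many}
Let $n_1,\dots,n_r\ge1$, and put $b=\sum_i b_{n_i}$ and $\vartheta=\min(1,\frac{n_1}4,\dots,\frac{n_r}4)$. Fix $B$, $\eps>0$, and a set $S$ containing a finite set $S_0$ that depends only on $E/F$ and $\sum n_i$. For each $\Fq$ there is a set $X(\Fq)$ of $q^{1+o(1)}$ automorphic characters of $\RU_1$, of conductor dividing $\Fq$ away from $S$, with the following property. For every $V\ge1$, all but
$$
O\big(q^{b+\eps}(q^{-\vartheta}+Vq^{-1})\big)
$$
tuples $(\phi_1,\dots,\phi_r)\in\prod_i\Phi_{n_i}(\Fq)$ satisfy
$$
L(\half,\phi_1\times\chi)\cdots L(\half,\phi_r\times\chi)\ne0
$$
for at least $V$ characters $\chi\in X(\Fq)$.
\end{thm}

In particular, for each $\delta>0$, almost all tuples have at least $q^{1-\delta}$ simultaneously non-vanishing twists in $X(\Fq)$.

The result of \cite{JZ} in general rank, their Theorem 1.5, deduces Conjecture \ref{conj-nv} from the following statement.

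\begin{conj}[{\cite[Conjecture 1.4]{JZ}}]\label{conj-subr}
Let $G'$ be the unitary group of a Hermitian space of dimension $2l$ and Witt index $l-1$. Every non-empty global packet of $G'$ with generic parameter has an automorphic member with a non-zero Fourier coefficient for the partition $[(2l-1)1]$.
\end{conj}

This hypothesis is never satisfied for $l\ge2$.

\begin{thm}\label{th-false}
For every $E/F$ and every $l\ge2$, there is a group $G'$ for which Conjecture \ref{conj-subr} is false.
\end{thm}

The obstruction is local, and it is no evidence against Conjecture \ref{conj-nv}. We do not prove Conjecture \ref{conj-nv} in full: the method bounds the exceptional set in Theorem \ref{th-main}, but does not show that it is empty.

We now describe the proofs. Section \ref{sec-pre} collects the facts that we quote, and Section \ref{sec-false} proves Theorem \ref{th-false}. In Section \ref{sec-nv} we average the central value over $\chi$ and bound the variance of this average as $\phi$ varies, in the manner of the Barban--Davenport--Halberstam theorem. A Selberg mollifier shows that the main term is rarely small.

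The central value is a Dirichlet polynomial of length $q^n$, so the argument needs an essentially sharp large sieve inequality up to that length. This is proved in Section \ref{sec-ls}. The model is the work of Assing--Blomer \cite{AB} and Assing--Blomer--Nelson \cite{ABN} on the Kuznetsov formula for principal congruence subgroups of $\mathrm{SL}_n(\BZ)$. As in those papers, the main local difficulty is a lower bound for Whittaker functions at the level. We obtain an exact formula (Lemma \ref{lem-local}), at split and inert places alike, by moving the test vectors of Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW} along a ray in the building, in the spirit of DeBacker's descent \cite{DB}.

\section{Discrete Spectrum and Whittaker--Fourier Coefficients}\label{sec-pre}

\subsection{Unitary groups}
Write $E=F(\sqrt\varsigma)$ and $\BA=\BA_F$, and let $\eta$ be the quadratic character of $E/F$. Fix a non-trivial character $\psi$ of $F\backslash\BA$, and a Hecke character $\xi$ of $E$ with $\xi|_{\BA^\times}=\eta$. We realize $G=\RU_n$ as the group of $g$ with ${}^t\bar gJg=J$, where $J$ is antidiagonal and $J_{i,n+1-i}=(-1)^i$. Let $N$ be its upper unitriangular subgroup, with the generic character $\psi_N(u)=\psi(\sum_iu_{i,i+1})$.

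At a finite place $v$ we use the notation $\CO_v$, $\Fp_v$, $\varpi$, $q_v$ as usual, and $K_v=G(\CO_v)$. Call $v$ \emph{good} if $2\varsigma$ is a unit at $v$, the characters $\psi$ and $\xi$ are unramified at $v$, and the residue characteristic exceeds a constant $p_0$. We take $p_0$ sufficiently large in terms of $E$ and $n$ (of $\sum n_i$ in Theorem \ref{th-many}). The set $S_0$ consists of the places that are not good, one good split place $v_0$, and one good inert place $v_1$. At good places $K_v$ and $N(\CO_v)$ have volume $1$. Put
$$
\Sigma=S\cup\{v: v\mid\Fq\}.
$$
Implied constants may depend on $E$, $n$, $S$, $B$ and $\eps$, except that the constant in an exponent $O(\eps)$ depends only on $n$. We may assume that $\eps$ is small and $q$ is large.

\subsection{Generic parameters and root numbers}
The packet of a generic parameter $\phi$ contains a globally $\psi_N$-generic cuspidal representation $\pi_\phi$, whose standard base change is $\phi\otimes\xi^{-n}$ \cite{GRS,Mok}. At a good place, every member of the local packet of $\phi_v$ has the same depth as $\phi_v$ \cite{Oi}. At every place the exponents of $\phi$ are at most $\frac12-\frac1{n^2+1}$ in absolute value \cite{MS}.

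For a local parameter $\rho$ over a completion of $E$, let $a(\rho)$ be its conductor exponent. Let $\CE(\rho)$ be its root number for the character $x\mapsto\psi(\tr_{E/F}(x\sqrt\varsigma))$, which is trivial on $\BA$. At a non-split place let $\rho^*$ be the conjugate dual. By \cite[\S5]{GGP}, we have $\CE(\rho\oplus\rho^*)=1$, and $\CE(\rho)=1$ if $\rho$ is conjugate orthogonal. In the same way, a split place of $F$ contributes $1$ to the root number of $\phi\otimes\chi_E$.

At a good inert place, $\xi_v$ is the unramified quadratic character. Twisting by it multiplies $\CE(\rho)$ by $(-1)^{a(\rho)}$, so
\begin{equation}\label{eq-sign}
\CE(\rho)=(-1)^{a(\rho)}\qquad\text{for conjugate symplectic }\rho .
\end{equation}

\subsection{Whittaker--Fourier coefficients}
For an irreducible unitary representation $\pi_v$ of $G(F_v)$, Lapid and Mao \cite[\S2]{LM} define a regularized integral
$$
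I_v(\varphi)=\int_{N(F_v)}\langle\pi_v(u)\varphi,\varphi\rangle\,\psi_N^{-1}(u)\,du .
$$
At a finite place it is the integral over any sufficiently large compact open subgroup. One has $I_v=|\ell_v|^2$ for a Whittaker functional $\ell_v$, which is non-zero exactly when $\pi_v$ is $\psi_N$-generic. The following formula was conjectured by Lapid and Mao.

\begin{thm}[Morimoto {\cite[Theorems 1.1 and 1.2]{Mo}}]\label{th-LM}
Let $\phi$ have $k$ summands. Let $\varphi=\otimes\varphi_v\in\pi_\phi$ be a product of unit vectors, spherical outside $\Sigma$. With Tamagawa measures, its Whittaker function $W_\varphi$ satisfies
$$
|W_\varphi(1)|^2=2^{-k}\,\frac{\prod_{j=1}^nL^\Sigma(j,\eta^j)}{L^\Sigma(1,\phi,\As^+)}\prod_{v\in\Sigma}I_v(\varphi_v).
$$
\end{thm}

Let $v\notin\Sigma$, and fix a place $w\mid v$. Attach to $v$ the compact group $\mathrm U(n)$ if $v$ is split, $\mathrm{SO}(n+1)$ if $v$ is inert and $n$ is even, and $\mathrm{USp}(n-1)$ if $v$ is inert and $n$ is odd. Its dominant weights $\lambda$ index the dominant diagonal elements $\varpi^\lambda$ of $G(F_v)$, and the Satake parameter of $\pi_{\phi,v}$ is a semisimple class in its complexification. Let $\ch_\lambda(\phi)$ be the value on that class of the character of highest weight $\lambda$. The formula of Casselman and Shalika \cite{CS} for the spherical Whittaker function reads
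\begin{equation}\label{eq-CS}
W_v(\varpi^\lambda)=\delta_0^{1/2}(\varpi^\lambda)\,\ch_\lambda(\phi)\,W_v(1),
\end{equation}
where $\delta_0$ is the modulus character of the Borel subgroup.

Define the \emph{height} of $\lambda$ to be $q_w^{\sum_j|\lambda_j|}$. Extend $\ch_\lambda$ and the height multiplicatively to finitely supported families $\lambda=(\lambda_v)_{v\notin\Sigma}$. A \emph{Hecke polynomial} is a finite sum $P=\sum c_\lambda\ch_\lambda$. Its height is the largest height that occurs, and we put $\|P\|^2=\sum|c_\lambda|^2$. This is the mean of $|P|^2$ over the product of the compact groups. The height of a product is at most the product of the heights, because the weights of $\ch_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$.

For an ideal $\Fa$ of $\CO_E$ prime to $\Sigma$, let $\ch_\Fa=\ch_\lambda$, where
$$
\lambda_v=(\ord_w\Fa,0,\dots,0,-\ord_{\bar w}\Fa)\ \ (v\text{ split}),\qquad
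\lambda_v=(\ord_w\Fa,0,\dots,0)\ \ (v\text{ inert}).
$$
If there is no such weight, which happens only for $n=1$, put $\ch_\Fa=0$. The non-zero $\ch_\Fa$ are orthonormal, and $\ch_\Fa$ has height $\Nm\Fa$.

\begin{lem}\label{lem-dir}
If $\chi$ is unramified outside $\Sigma$ and $\operatorname{Re}s>\frac32$, then
$$
L^\Sigma(s,\phi\times\chi)=L^\Sigma(2s,\eta)\sum_\Fa\ch_\Fa(\phi)\,(\xi^n\chi_E)(\Fa)\,\Nm\Fa^{-s}.
$$
\end{lem}

\begin{proof}
Let $A$ be the Satake class in the standard representation. At a split place, Pieri's rule gives
$$
\sum_{j,j'}\ch_{(j,0,\dots,0,-j')}\,x^jy^{j'}=\frac{1-xy}{\det(1-xA)\det(1-yA^{-1})},
$$
and we have $xy=q_v^{-2s}$. At an inert place put $x=q_v^{-2s}$. For $n$ even, the local $L$-factor is $(1-x)/\det(1-xA)$, while $\sum_j\ch_{(j,0,\dots)}x^j=(1-x^2)/\det(1-xA)$. For $n$ odd, the local $L$-factor is $(1+x)^{-1}\det(1+xA)^{-1}$, while $\sum_j\ch_{(j,0,\dots)}(-x)^j=\det(1+xA)^{-1}$. In each case the quotient is $L_v(2s,\eta)$.
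\end{proof}

\section{A Counterexample on Global Arthur Packets}\label{sec-false}

We construct a parameter whose twisted root numbers at one place are all equal to $1$, although its packet meets the non-quasi-split group at that place.

\begin{proof}[Proof of Theorem \ref{th-false}]
Take two good inert places $v_1,v_2$. Let $G'$ be the unitary group of the Hermitian space of dimension $2l$ that is non-split exactly at $v_1$ and $v_2$. By the Hasse principle, the Witt index is $l-1$.

Apply Clozel's limit multiplicity theorem \cite{Cl} to the adjoint group of $\RU_{2l-1}$. It gives a cuspidal representation of $\RU_{2l-1}(\BA)$ that is Steinberg at $v_1,v_2$ and supercuspidal at a split place. The last condition makes its parameter $\tau$ simple and generic. Put $\phi=\tau\boxplus\xi$. Then
$$
\phi_v=\xi_v\otimes(\mathrm{Sym}^{2l-2}\oplus1)\qquad(v=v_1,v_2),
$$
where $\mathrm{Sym}^{2l-2}$ is a representation of the Deligne $\mathrm{SL}_2$.

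Since $l\ge2$, the component group of $\phi_v$ is $(\BZ/2\BZ)^2$, with one factor for each summand. At $v_1$ and $v_2$ choose the character that is non-trivial on the second factor only. It labels a representation of $G'(F_v)$. At the other places choose the trivial character. The product of these characters is trivial on the global component group. By the multiplicity formula \cite{KMSW}, the packet of $\phi$ for $G'$ has an automorphic member.

Suppose that an automorphic member $\pi$ has a non-zero Fourier coefficient for $[(2l-1)1]$. After a translation, this is a non-zero function on the compact group $\RU_1(F)\backslash\RU_1(\BA)$. So $\pi$ has a non-zero Bessel period against a character, and $\pi_{v_1}$ has a non-zero Bessel functional.

By the local Gan--Gross--Prasad conjecture for tempered parameters \cite{BP}, the member of the Vogan packet of $\phi_{v_1}$ that is distinguished together with a character $\chi$ lives on the non-split Hermitian space only if $\CE(\phi_{v_1}\otimes\chi_E)=-1$. However, $a(\phi_{v_1}\otimes\chi_E)$ equals $2l\,a(\chi_E)$ if $\chi_E$ is ramified at $v_1$, and $2l-2$ otherwise. Both numbers are even, so the root number is $1$ for every $\chi$, by \eqref{eq-sign}. This is a contradiction.
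\end{proof}

The same example disproves \cite[Conjecture 3.1]{JZ}, which contains Conjecture \ref{conj-subr} as a special case.

\section{Non-vanishing of the Central Value: Almost All Parameters}\label{sec-nv}

In this section we deduce Theorem \ref{th-many} from the following inequality, whose proof is given in Section \ref{sec-ls}.

\begin{prop}\label{prop-ls}
If $P$ is a Hecke polynomial of height at most $M$, then
$$
\sum_{\phi\in\Phi_n(\Fq)}|P(\phi)|^2\ll(q+M^{1/n})^{b_n+\eps}\,\|P\|^2 .
$$
\end{prop}

For the rest of this section $n=\sum n_i$, and $\phi=(\phi_1,\dots,\phi_r)$ runs over $\Phi=\prod\Phi_{n_i}(\Fq)$. Operator norms multiply under tensor products. So if $P$ is a Hecke polynomial in $\phi_1,\dots,\phi_r$ whose height in $\phi_i$ is $O(q^{n_i+3\eps})$ for each $i$, then
\begin{equation}\label{eq-ls}
\sum_{\phi\in\Phi}|P(\phi)|^2\ll q^{b+O(\eps)}\|P\|^2 .
\end{equation}

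\subsection{The twisting characters}
Let $C_v=C_v(0)$ be the maximal compact subgroup of $\RU_1(F_v)$, and let $C_v(m)$ be its congruence subgroup modulo $\Fp_v^m$. Put $C(\Fq)=\prod_vC_v(\ord_v\Fq)$ and
$$
\CC=\RU_1(F)\backslash\RU_1(\BA)/C(\Fq).
$$
The identity component of this compact Lie group is covered by $\BR^d=\prod_{v\mid\infty}\RU_1(F_v)/C_v$. For Lebesgue measure, $\CC$ has volume $h\asymp[C(1):C(\Fq)]=q^{1+o(1)}$. A character $\chi$ of $\CC$ restricts to $y\mapsto e^{i\nu\cdot y}$ on $\BR^d$, and we call $\nu=\nu_\chi$ its frequency.

Let $\mu=\RU_1(F)\cap C(1)$. This finite group injects into $C_v/C_v(1)$ at good places. A character of $C(1)$ extends to an automorphic character exactly when it is trivial on $\mu$. The frequencies of its extensions then form a translate of a fixed lattice, with fixed multiplicity. In particular, $O(h)$ characters of $\CC$ have frequency in any given unit ball.

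Call a character $\chi$ of $\CC$ \emph{regular} for $\phi$ if, for all $i$ and all $w\mid v\mid\Fq$, the representation $\phi_{i,w}\otimes\chi_{E,w}$ has no non-zero vector fixed by the upper ramification group $I_w^{m-1}$, where $m=\ord_v\Fq$. The conditions at $w$ and $\bar w$ are equivalent. They exclude at most $n$ possibilities for the restriction of $\chi$ to
$$
Y_v=C_v(m-1)/C_v(m),
$$
a group of order at least $q_v-1$.

At least $q^{-o(1)}h$ regular characters have bounded frequency. To see this, choose regular characters of $C_v/C_v(m)$ at all $v\mid\Fq$ but one. At each of these places at least half of the characters qualify. At the last place, a proportion $1/|\mu|$ of the characters makes the product trivial on $\mu$, and the excluded proportion is at most $n/(q_v-1)\le1/(2|\mu|)$.

\begin{lem}\label{lem-root}
There are two automorphic characters of $\RU_1$, unramified outside $S$ and independent of $\Fq$, such that for each $\Fq$ one of them, say $\chi_0$, has the following property. If $\chi$ is regular for $\phi\in\Phi$, then for each $i$ the entire function
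$$
Q^{n_is}\,L_\infty(s,\phi_i\times\chi_0\chi)\,L^\Sigma(s,\phi_i\times\chi_0\chi)
$$
is invariant under $s\mapsto1-s$. Here $Q\asymp q$ is independent of $\phi$ and $\chi$.
\end{lem}

\begin{proof}
Take $\chi_0$ unramified outside $S$, highly ramified at the finite places of $S$, and of large positive weight at the non-split real places, all in terms of $B$. Triviality on $\mu$ can be arranged by a tame twist at $v_0$. We fix one such character for each parity of the conductor exponent at $v_1$.

At a finite place above $S$, let $\rho$ have bounded conductor. Then $\rho\otimes\chi_{0,E}$ has trivial $L$-factor and conductor exponent $a(\chi_{0,E})\dim\rho$. By Deligne's stability lemma \cite[Lemma 4.16]{De}, its root number depends only on $\dim\rho$ and $\det\rho$. At $w\mid v\mid\Fq$, regularity gives a trivial $L$-factor and conductor exponent $n_i\ord_v\Fq$. This determines $Q$, and it remains to compute the sign.

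We claim that at each non-split $v\in S$,
$$
\CE(\phi_{i,v}\otimes\chi_{0,E})=\CE(\xi_v\chi_{0,E})^{n_i}.
$$
If $v$ is finite, write $\det\phi_{i,v}=\xi_v^{n_i}\alpha\alpha^*$, with $\alpha$ a character of bounded conductor. The representations $\phi_{i,v}\oplus\xi_v\oplus\xi_v^*$ and $\xi_v^{\oplus n_i}\oplus\xi_v\alpha\oplus(\xi_v\alpha)^*$ have the same dimension and determinant, and the claim follows. If $v$ is real, $\phi_{i,v}\otimes\chi_{0,E}$ is the sum of some $\rho\oplus\rho^*$ and of conjugate symplectic characters of positive weight. All such characters have the same root number, and the claim follows again.

The character $\chi$ is trivial at the non-split places of $S$. By \eqref{eq-sign}, the global root number is therefore the $n_i$-th power of
$$
\prod_{v\in S\text{ non-split}}\CE(\xi_v\chi_{0,E})\prod_{v\mid\Fq\text{ inert}}(-1)^{\ord_v\Fq}.
$$
Take the two characters to agree at the non-split places other than $v_1$. By \eqref{eq-sign} at $v_1$, this sign is then $1$ for one of them.
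\end{proof}

We define $X(\Fq)$ to be the set of $\chi_0\chi$, where $\chi$ is a character of $\CC$ with $|\nu_\chi|\le\log q$.

\subsection{Reduction to moment estimates}
Let $\ba=(\Fa_1,\dots,\Fa_r)$ run over tuples of ideals of $\CO_E$ prime to $\Sigma$, and write $\Fa=\Fa_1\cdots\Fa_r$. For $\bu=(u_1,\dots,u_r)$ put $\Nm\ba^{\bu}=\prod\Nm\Fa_i^{u_i}$ and
\begin{gather*}
A(\ba)=\prod_i\ch_{\Fa_i}(\phi_i)\,(\xi^{n_i}\chi_{0,E})(\Fa_i),\qquad
\kappa(\bu)=\prod_i\frac{Q^{n_iu_i}L^\Sigma(1+2u_i,\eta)\,e^{u_i^2}}{2\pi\sqrt{-1}\,u_i},\\
g_\phi(\bu,\nu)=\prod_iL_\infty(\half-u_i,\phi_i\times\chi_0\chi)^{-1}.
\end{gather*}
The last expression depends on $\chi$ only through $\nu$. It is entire in $(\bu,\nu)$, and by Stirling's formula it is $O(e^{(|\bu|^2+|\nu|^2)/8})$ uniformly in $\phi$. For real $\nu$, the shifts in the Gamma factors are stable under complex conjugation and have real part at least $-\frac12+\frac1{n^2+1}$. Hence $g_\phi(0,\nu)>0$, and $g_\phi(0,\nu)\gg1$ for bounded $\nu$.

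For every character $\chi$ of $\CC$ define
\begin{equation}\label{eq-L}
\CL(\phi,\chi)=e^{-|\nu|^2}\int\kappa(\bu)\,g_\phi(\bu,\nu)\sideset{}{^*}\sum_{\ba}\frac{A(\ba)\chi_E(\Fa)}{\Nm\Fa^{1/2}\,\Nm\ba^{\bu}}\,d\bu .
\end{equation}
The star restricts the sum to $\Nm\Fa_i\le q^{n_i+\eps}$, and the integral is over the lines $\operatorname{Re}u_i=1/\log q$. On these lines,
$$
|\kappa(\bu)|\,e^{|\bu|^2/8}\,|d\bu|\le q^{o(1)}\,d\omega(\bu),\qquad d\omega(\bu):=e^{-|\bu|^2/2}|d\bu| .
$$

Suppose that $\chi$ is regular. By Lemma \ref{lem-root}, the function
$$
Q^{n_iu}\,L^\Sigma(\half+u,\phi_i\times\chi_0\chi)\,L_\infty(\half-u,\phi_i\times\chi_0\chi)^{-1}
$$
is entire and even in $u$. Its integral against $e^{u^2}du/(2\pi\sqrt{-1}\,u)$ over $\operatorname{Re}u=2$ is thus half of its value at $0$. Expand it by Lemma \ref{lem-dir}, and move the contour far to the right in the terms with $\Nm\Fa_i>q^{n_i+\eps}$. This gives
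\begin{equation}\label{eq-afe}
\CL(\phi,\chi)=2^{-r}e^{-|\nu|^2}g_\phi(0,\nu)\prod_iL^\Sigma(\half,\phi_i\times\chi_0\chi)+O(q^{-10}e^{-|\nu|^2/2}).
\end{equation}

Call $\Fa$ \emph{rational} if $\Fa=a\CO_E$ for an ideal $a$ of $\CO_F$. In that case $\chi_E(\Fa)=1$. Write
$$
\frac1h\sum_{\chi\text{ regular}}\CL(\phi,\chi)=D(\phi)+R(\phi),
$$
where $D(\phi)$ collects the terms of \eqref{eq-L} with $\Fa$ rational.

\begin{prop}\label{prop-mom}
The following estimates hold.
\begin{enumerate}
\item $\sum_{\phi\in\Phi}h^{-1}\sum_\chi|\CL(\phi,\chi)|^2\ll q^{b+O(\eps)}$.
\item $\sum_{\phi\in\Phi}|R(\phi)|^2\ll q^{b-1+O(\eps)}$.
\item $|D(\phi)|\ge q^{-O(\eps)}$ for all but $O(q^{b-\vartheta+O(\eps)})$ tuples $\phi\in\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th-many}]
By parts 2 and 3, $|D(\phi)+R(\phi)|\ge q^{-O(\eps)}$ outside a set of $O(q^{b-\vartheta+O(\eps)})$ tuples. The characters with $|\nu|>\log q$ contribute $O(q^{-10})$ to $D+R$, since trivially $|\CL|\le q^{O(1)}e^{-|\nu|^2/2}$. By \eqref{eq-afe}, so do the regular characters for which a central value vanishes. If fewer than $V$ characters remain, the Cauchy--Schwarz inequality gives
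$$
q^{-O(\eps)}\le\frac Vh\cdot\frac1h\sum_\chi|\CL(\phi,\chi)|^2 .
$$
By part 1, this holds for $O(Vq^{b-1+O(\eps)})$ tuples. It remains to rescale $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-mom}}
Part 1 follows from the Cauchy--Schwarz inequality in $\bu$ and from \eqref{eq-ls}, because the sum in \eqref{eq-L} is a Hecke polynomial with $\|P\|^2\le\sum^*\Nm\Fa^{-1}\le q^{o(1)}$. Part 2 rests on a count of rational points on the conic $\RU_1$. Let $H_E(\gamma)=\prod_w\max(1,|\gamma|_w)$ be the height relative to $E$, and define $H_F$ likewise.

\begin{lem}\label{lem-conic}
Let $\Fm$ be an ideal of $\CO_F$ prime to $S$. The number of $\gamma\in\RU_1(F)$ with $\gamma\ne\pm1$, $\gamma\equiv1\pmod\Fm$ and $H_E(\gamma)\le T$ is $O(T/\Nm\Fm)$.
\end{lem}

\begin{proof}
The element $x=\sqrt\varsigma\,(\gamma-1)/(\gamma+1)$ lies in $F^\times$ and determines $\gamma$. It satisfies $H_F(x)\ll T^{1/2}$, and $\ord_vx\ge\ord_v\Fm$ for $v\mid\Fm$. By the finiteness of the class number and the unit theorem, $x=x_1/x_2$ with $x_1,x_2\in\CO_F$ lying in a cube in $F\otimes\BR$ that is centred at $0$ and has volume $O(T^{1/2})$. Then $x_1$ is a non-zero element of $\Fm$. Distinct elements of $\Fm$ are at distance $\gg\Nm\Fm^{1/[F:\mathbb Q]}$. So there are $O(T^{1/2}/\Nm\Fm)$ choices for $x_1$, and $O(T^{1/2})$ choices for $x_2$.
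\end{proof}

\begin{proof}[Proof of part 2]
We first remove the dependence of the weights on $\phi$. By Fourier inversion and a contour shift,
$$
e^{-|\nu|^2/2}g_\phi(\bu,\nu)=\int_{\BR^d}\hat g(y)e^{i\nu\cdot y}\,dy,\qquad\hat g(y)\ll e^{|\bu|^2/8-|y|^2/4}.
$$
The indicator function of regularity at $v\mid\Fq$ equals $\sum_{z\in Y_v}c_v(z)\chi(z)$, with $|c_v(z)|\le1_{z=1}+n/|Y_v|$. Let $\beta$ be the measure on $\BR^d\times\prod_{v\mid\Fq}Y_v$ with density
$$
e^{-|y|^2/4}\prod_{v\mid\Fq}\big(1_{z_v=1}+n/|Y_v|\big).
$$
It is independent of $\phi$ and has total mass $q^{o(1)}$.

By Poisson summation, for $x\in\CC$,
$$
\Theta(x):=\frac1h\sum_\chi e^{-|\nu|^2/2}\chi(x)=(2\pi)^{-d/2}\sum_{y\in\BR^d,\ y\mapsto x}e^{-|y|^2/2},
$$
so $0\le\Theta\ll1$. Define $x_\Fa\in\CC$ by $\chi(x_\Fa)=\chi_E(\Fa)$ for all $\chi$. Then
$$
|R(\phi)|\le q^{o(1)}\iint\Big|\sideset{}{^*}\sum_{\Fa\text{ not rational}}\frac{A(\ba)\,\Theta(x_\Fa z)}{\Nm\Fa^{1/2}\,\Nm\ba^{\bu}}\Big|\,d\omega(\bu)\,d\beta(z).
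$$
The Cauchy--Schwarz inequality, \eqref{eq-ls} and the divisor bound now give
\begin{equation}\label{eq-var}
\sum_{\phi\in\Phi}|R(\phi)|^2\ll q^{b+O(\eps)}\sum_{\substack{\Fa\text{ not rational}\\ \Nm\Fa\le q^{2n}}}\frac1{\Nm\Fa}\int\Theta(x_\Fa z)\,d\beta(z).
\end{equation}

Expand the product that defines $\beta$, and insert the second expression for $\Theta$. The integral in \eqref{eq-var} is at most
$$
q^{o(1)}\sum_{\Fd\mid\Fq\text{ squarefree}}\frac1{\Nm\Fd}\sum_\gamma e^{-|y_\gamma|^2/6}.
$$
Here $\gamma\in\RU_1(F)$ satisfies $(\gamma)=\bar\Fa\Fa^{-1}$ and $\gamma\equiv1\pmod{\Fq\Fd^{-1}}$, and $y_\gamma$ is its image in $\BR^d$.

Write $\Fa=a\Fa'$, where $a$ is an ideal of $\CO_F$ and $\Fa'$ is prime to its conjugate. Then $\Fa'\ne\CO_E$ is the denominator of $\gamma$. Hence $\gamma\ne\pm1$ and $H_E(\gamma)=\Nm\Fa'\,e^{O(|y_\gamma|)}$, so that
$$
e^{-|y_\gamma|^2/6}\,\Nm\Fa^{-1}\ll q^{O(\eps)}\,\Nm a^{-2}\,H_E(\gamma)^{-1-\eps}.
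$$
The pair $(a,\gamma)$ determines $\Fa$. The sum over $a$ converges, and the sum over $\gamma$ is $O(\Nm\Fd/q)$ by Lemma \ref{lem-conic}. So \eqref{eq-var} is $O(q^{b-1+O(\eps)})$.
\end{proof}

\begin{proof}[Proof of part 3]
Here $a,c,e$ denote ideals of $\CO_F$ prime to $\Sigma$. Put
$$
\tilde g(\bu)=\frac1h\sum_{\chi\text{ regular}}e^{-|\nu|^2}g_\phi(\bu,\nu)\ll e^{|\bu|^2/8}.
$$
The count of regular characters of bounded frequency gives $\tilde g(0)\ge q^{-o(1)}$. We have
$$
D(\phi)=\sideset{}{^*}\sum_{\ba:\ \Fa=a\CO_E}\frac{A(\ba)}{\Nm a}\,U(\ba),\qquad U(\ba)=\int\kappa(\bu)\tilde g(\bu)\,\Nm\ba^{-\bu}\,d\bu .
$$
If $\Nm a\le q^\eps$, then moving the contours to $\operatorname{Re}u_i=-\frac14$ shows that $U(\ba)=\tilde g(0)+O(q^{-1/5})$.

The function $\alpha(a)=\sum_{\ba:\,\Fa=a\CO_E}A(\ba)$ is multiplicative, and $\alpha(a)$ is a Hecke polynomial of height at most $\Nm a^2$ in each $\phi_i$. The same holds for its Dirichlet inverse $\alpha'$. Define the mollifier
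$$
\mathcal M(\phi)=\sum_{\Nm c\le q^\eps}\frac{\alpha'(c)}{\Nm c}.
$$
The bound on the exponents of $\phi$ gives $|A(\ba)|\le\Nm a^{O(1)}$ and $|\alpha'(c)|\le\Nm c^{O(1)}$, so $|\mathcal M(\phi)|\le q^{O(\eps)}$.

In the product $D\mathcal M$, the terms with $\Nm(ac)\le q^\eps$ sum to $\tilde g(0)+O(q^{-1/5+O(\eps)})$. Divide the other terms into $O(\log q)$ ranges $Z<\Nm(ac)\le2Z$ with $Z\ge q^\eps$, and put
$$
P_{Z,\bu}=\sideset{}{^*}\sum_{\substack{\Fa=a\CO_E,\ \Nm c\le q^\eps\\ Z<\Nm(ac)\le2Z}}\frac{A(\ba)\,\alpha'(c)}{\Nm(ac)\,\Nm\ba^{\bu}} .
$$
If $|D\mathcal M|\ge\frac12\tilde g(0)$, then $|D|\ge q^{-O(\eps)}$, as required. Otherwise, for some $Z$,
\begin{equation}\label{eq-large}
\int|P_{Z,\bu}(\phi)|\,d\omega(\bu)\ge q^{-o(1)}.
\end{equation}

Fix $Z$, and let $k\le1+1/\eps$ be the least positive integer with $Z^k\ge q^\vartheta$. If $k=1$, the height of $P_{Z,\bu}^k$ in $\phi_i$ is at most $q^{n_i+3\eps}$. If $k\ge2$, then $Z^k\le q^{2\vartheta}$, and the height is at most $(2Z)^{2k}\ll q^{4\vartheta}\le q^{n_i}$. So \eqref{eq-ls} applies in both cases. By H\"older's inequality, the number of $\phi$ that satisfy \eqref{eq-large} is
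$$
\ll q^{b+O(\eps)}\sup_\bu\|P_{Z,\bu}^k\|^2 .
$$

We compute this norm as a mean over the compact groups. Each term $A(\ba)\alpha'(c)$ is a product of local functions. Its factor at $v$ has mean zero if $\ord_v(ac)=1$, being a combination of non-trivial irreducible characters. The supremum norms of the terms with $ac=e$ sum to at most $C_1^{\Omega(e)}$, where $C_1$ depends only on $n$ and $\Omega$ counts prime factors with multiplicity. Therefore
$$
\|P_{Z,\bu}^k\|^2\le Z^{-2k}\sum_{\substack{\Nm e_1,\dots,\Nm e_{2k}\le2Z\\ e_1\cdots e_{2k}\text{ squarefull}}}C_1^{\Omega(e_1\cdots e_{2k})} .
$$
Take $p_0\ge4C_1^2$. Then the series $\sum d_{2k}(e)\,C_1^{\Omega(e)}\,\Nm e^{-s}$ over squarefull $e$ converges for $s>\frac12$, where $d_{2k}$ is the $2k$-fold divisor function. So the right side is at most $Z^{-k}q^{o(1)}\le q^{-\vartheta+o(1)}$. Summing over $Z$ completes the proof.
\end{proof}

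\section{Large Sieve Property for $\RU_n$}\label{sec-ls}

We prove Proposition \ref{prop-ls} by applying Bessel's inequality to a Poincar\'e series. Three lemmas supply the lower bounds for Whittaker--Fourier coefficients that this requires.

\subsection{Lower bounds for Whittaker--Fourier coefficients}
Let $v$ be a good place, and write $G$ and $N$ for the groups of $F_v$-points. For $x\in E\otimes F_v$, let $\ord x$ be the largest $j$ such that $\varpi^{-j}x$ is integral. For real $t\ge1$ define
\begin{align*}
G_t^+&=\{g\in G:\ \ord(g-1)_{ij}>t(1+i-j)-1\text{ for all }i,j\},\\
N_t&=\{u\in N:\ \ord u_{ij}\ge t(i-j)\text{ for }i<j\}.
\end{align*}
Define $G_t$, for $t>1$, by the weak inequalities, and $N_t^+$ by the strict ones. In the notation of Moy and Prasad \cite{MP}, we have $G_t=G_{x,t-1}$, $G_t^+=G_{x,(t-1)+}$ and $N_t=N\cap G_{x,0}$, for a point $x$ that moves along a ray as $t$ grows. In particular, $N_t$ normalizes $G_t$ and $G_t^+$.

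If $t=m$ is an integer, then $G_m^+$ and $N_m$ are the conjugates, by the similitude $d_m=\diag(\varpi^m,\dots,\varpi^{nm})$, of the principal congruence subgroup of level $\Fp_v^m$ and of $N(\CO_v)$. Hence
\begin{equation}\label{eq-vol}
\vol(N_mG_m^+)\asymp q_v^{-mb_n}.
\end{equation}

For an irreducible unitary representation $\pi$ of $G$, let $\CV_t$ be the space of vectors that are fixed by $G_t^+$ and transform by $\psi_N$ under $N_t$.

\begin{lem}\label{lem-local}
Let $m\ge1$ be an integer. If $\pi$ is $\psi_N$-generic and has depth at most $m-1$, then $\CV_m$ is a line, and its unit vectors satisfy $I_v(\varphi)=\vol(N_m)$. Otherwise $\CV_m=0$.
\end{lem}

\begin{proof}
Let $P^-$ be the lower triangular subgroup, and let $e_t$ be the projector onto the $\psi_N$-eigenspace of $N_t$. The groups $G_t$ and $G_t^+$ are the products of their intersections with $N$ and $P^-$. Moreover $G_t^+\cap N\subset N_t\cap\ker\psi_N$. So $\CV_t$ consists of the vectors in the image of $e_t$ that are fixed by $G_t^+\cap P^-$.

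It follows that $\CV_t$ is a right-continuous step function of $t$, with jumps only at points of $\frac1{n!}\BZ$. Let $\CV_t^-$ be its value just to the left of such a point $t>1$. It consists of the vectors that are fixed by $G_t\cap P^-$ and transform by $\psi_N$ under $N_t^+$. We compare $\CV_t^-$ with $\CV_t$.

The characters of $G_t/G_t^+$ have the form
$$
\theta_Y(g)=\psi\big(\half\tr_{E/F}\tr(Y(g-1))\big),\qquad Y\in\operatorname{Lie}G,\quad\ord Y_{ij}\ge t(i-j-1).
$$
They correspond bijectively to the leading matrices $\tilde Y$. Here $\tilde Y_{ij}$ is the residue of $\varpi^{-t(i-j-1)}Y_{ij}$ if the exponent is an integer, and is $0$ otherwise. Define $\tilde u$ for $u\in N_t$ in the same way, using $\varpi^{-t(i-j)}u_{ij}$. This identifies $N_t/N_t^+$ with the group of $\tilde u\in N(\CO_v/\Fp_v)$ such that $\tilde u_{ij}=0$ unless $t(i-j)\in\BZ$. That group acts on the matrices $\tilde Y$ by conjugation.

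Let $f$ be the matrix with $1$ on the subdiagonal and $0$ elsewhere. Since $t>1$, we have $G_t\cap N\subset N_t^+$. Hence $G_t$ acts on $\CV_t^-$ by $\theta_f$, and every character $\theta_Y$ that occurs in $\CV_t$ has $\tilde Y-f$ upper triangular. We claim that $N_t/N_t^+$ acts simply transitively on the nilpotent matrices $\tilde Y$ of this form.

Indeed, the only upper unitriangular $\tilde u$ with $\tilde Y\tilde u=\tilde uf$ is given by $\tilde u_{ij}=(\tilde Y^{j-1})_{i1}$. It is unitary by uniqueness. Expanding the power of $\tilde Y$ shows that $\tilde u_{ij}=0$ unless $t(i-j)\in\BZ$. This proves the claim, which has two consequences.

First, let $\varphi\in\CV_t^-$. Then $e_t\varphi$ lies in $\CV_t$, and it is the average of the vectors $\psi_N^{-1}(u)\pi(u)\varphi$ over $N_t/N_t^+$. These belong to distinct characters of $G_t$, so they are orthogonal, and
\begin{equation}\label{eq-step}
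\vol(N_t)\|e_t\varphi\|^2=\vol(N_t^+)\|\varphi\|^2 .
\end{equation}

Second, suppose that $t-1$ exceeds the depth of $\pi$. By \cite[Theorem 5.2]{MP}, every character of $G_t/G_t^+$ that occurs in $\pi$ is represented by a nilpotent $Y$. So every character that occurs in $\CV_t$ is conjugate to $\theta_f$ under $N_t$. The $\theta_f$-component of a non-zero vector of $\CV_t$ is therefore non-zero. It lies in $\CV_t^-$, because $N_t^+$ fixes $\theta_f$.

Now let $\varphi\in\CV_m$. Iterating \eqref{eq-step}, we obtain for all $t\ge m$
$$
\int_{N_t}\langle\pi(u)\varphi,\varphi\rangle\psi_N^{-1}(u)\,du=\vol(N_t)\|e_t\varphi\|^2=\vol(N_m)\|\varphi\|^2 .
$$
The groups $N_t$ exhaust $N$, so $|\ell_v(\varphi)|^2=I_v(\varphi)=\vol(N_m)\|\varphi\|^2$. Thus $\dim\CV_m\le1$. If $\CV_m\ne0$, then $\pi$ is $\psi_N$-generic, and its depth is at most $m-1$ because it has a $G_m^+$-fixed vector.

Conversely, suppose that $\pi$ has these two properties, and choose $\varphi$ with $\ell_v(\varphi)\ne0$. For large $t$ it is fixed by $G_t^+\cap P^-$, and then $e_t\varphi$ is a non-zero vector of $\CV_t$. The second consequence, applied at each jump in $(m,t]$, gives $\CV_m\ne0$.
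\end{proof}

At the places of $S$ a compactness argument suffices. Let $C_c^\infty(N\backslash G,\psi_N)$ denote the smooth $(N,\psi_N)$-equivariant functions on $G(F_v)$ with compact support modulo $N(F_v)$.

\begin{lem}\label{lem-S}
Let $v\in S$. There is a finite subset of $C_c^\infty(N\backslash G,\psi_N)$, independent of $\Fq$, with the following property. For every $\phi\in\Phi_n(\Fq)$, some $\Psi_v$ in this set and some unit vector $\varphi_v\in\pi=\pi_{\phi,v}$ satisfy
$$
\Big|\int_{N\backslash G}\ell_v(\pi(g)\varphi_v)\,\overline{\Psi_v(g)}\,dg\Big|\gg1 .
$$
\end{lem}

\begin{proof}
It suffices to find finitely many test functions $f$ on $G$ such that one of the functionals $\ell_v\circ\pi(f)$ always has norm $\gg1$. We take all test functions to be finite on both sides under a maximal compact subgroup.

The generic representation $\pi$ is a full standard module \cite{Vo,HO}. So it is a direct summand of a representation $\Pi_s$ induced from an unramified twist $\sigma_s$ of a generic discrete series $\sigma$ of a Levi subgroup. Since the conductor is bounded, $\sigma$ lies in a finite set and $s$ in a compact set.

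By \cite[\S2]{LM}, the bilinear form underlying $I_v$ is the product of the Jacquet integrals $\mathcal J_s$ and $\mathcal J_s^\vee$ on $\Pi_s$ and $\Pi_s^\vee$. These are entire in $s$ and non-zero for every $s$ (see \cite{CS} and \cite[Chapter 15]{Wal}). With dual bases $\varphi_j,\varphi_j^\vee$, put
$$
\mathcal B_s(f)=\sum_j\mathcal J_s(\Pi_s(f)\varphi_j)\,\mathcal J_s^\vee(\varphi_j^\vee).
$$
This finite sum is continuous in $s$. At the point $s$ belonging to $\pi$, the value $\mathcal B_s(f_1*f_2^*)$ is the inner product of $\ell_v\circ\pi(f_1)$ and $\ell_v\circ\pi(f_2)$.

No $\mathcal B_s$ vanishes identically. Otherwise $\mathcal J_s$ would vanish on the subrepresentation $\Pi'$ spanned by the vectors $\Pi_s(f)\mathcal J_s^\vee$, while $\mathcal J_s^\vee$ factors through the contragredient of $\Pi'$. Then both $\Pi'$ and $\Pi_s/\Pi'$ would have a $\psi_N$-generic constituent. But $\Pi_s$ has only one, by heredity and exactness of Whittaker functionals \cite{CS,CHM}.

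So near each point, some $|\mathcal B_s(f_1*f_2^*)|$ is bounded below. Compactness and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

For the global factor in Theorem \ref{th-LM} we use Littlewood's three circles argument, which avoids the Ramanujan conjecture.

\begin{lem}\label{lem-asai}
For $\phi\in\Phi_n(\Fq)$ we have $|L^\Sigma(1,\phi,\As^+)|\le q^{o(1)}$.
\end{lem}

\begin{proof}
The function
$$
\mathcal Z(s)=L^\Sigma(s,\phi,\As^+)=\prod_iL^\Sigma(s,\tau_i,\As^+)\prod_{i<j}L^\Sigma(s,\tau_i\times\tau_j^\vee)
$$
is entire, by \cite{GS} and Rankin--Selberg theory. It has no zero in $\operatorname{Re}s>1$. Indeed, both $L^\Sigma(s,\tau_i,\As^\pm)$ are holomorphic there, and their product is $L^\Sigma(s,\tau_i\times\tau_i^\vee)$.

It has finite order \cite{GL}, and a functional equation with conductor $q^{O(1)}$ \cite{He}. By the Phragm\'en--Lindel\"of principle, $|\mathcal Z(s)|\le q^{O(1)}$ for $|s-4|\le4$. The Euler product gives $\log\mathcal Z=O(1)$ for $|s-4|\le1$.

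Fix $\delta>0$. The Borel--Carath\'eodory theorem and the three circles theorem, applied to $\log\mathcal Z$, give $\log\mathcal Z=o(\log q)$ for $|s-4|\le3-\delta$. The three circles theorem for $\mathcal Z$, with radii $3-\delta$, $3$ and $4$, then gives $|\mathcal Z(1)|\le q^{O(\delta)+o(1)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-ls}}
Put $S'=S\setminus\{v_0\}$. After dividing $\Phi_n(\Fq)$ into boundedly many parts, we may assume that the functions $\Psi_v$ of Lemma \ref{lem-S}, for $v\in S'$, are the same for all $\phi$.

Let $\Fm=\Fq\Fp_{v_0}^{m_0}$. Here $m_0$ is the least integer such that $m_0-1$ bounds the depth at $v_0$ of all parameters of conductor at most $B$, and
\begin{equation}\label{eq-level}
\Nm\Fm^n\ge C_2M .
\end{equation}
The large constant $C_2$ depends only on the supports of the $\Psi_v$, $v\in S'$. Thus $\Nm\Fm\ll q+M^{1/n}$.

For $v\mid\Fm$ and $m=\ord_v\Fm$, let $\Psi_v$ be supported on $N(F_v)G_m^+$, with $\Psi_v(ug)=\psi_N(u)$ for $g\in G_m^+$. By Lemma \ref{lem-local}, a unit vector $\varphi_v\in\CV_m$ satisfies
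$$
\Big|\int_{N\backslash G}\ell_v(\pi_{\phi,v}(g)\varphi_v)\overline{\Psi_v(g)}\,dg\Big|^2=\vol(N_mG_m^+)\,\|\Psi_v\|^2 .
$$
Put $\Psi_\Sigma=\bigotimes_{v\in\Sigma}\Psi_v$. Away from $\Sigma$, let $\Psi_\lambda$ be supported on $N\varpi^\lambda K$, with $\Psi_\lambda(u\varpi^\lambda g)=\psi_N(u)\delta_0^{1/2}(\varpi^\lambda)$ for $g\in K=\prod_{v\notin\Sigma}K_v$. The $\Psi_\lambda$ are orthonormal. Given $P=\sum c_\lambda\ch_\lambda$, set
$$
\Psi=\Psi_\Sigma\otimes\sum_\lambda\bar c_\lambda\Psi_\lambda,\qquad\mathcal P(g)=\sum_{\gamma\in N(F)\backslash G(F)}\Psi(\gamma g).
$$
This Poincar\'e series is bounded and has compact support modulo $G(F)$.

Let $\varphi\in\pi_\phi$ be the unit vector with the components chosen above. Unfolding, and using Theorem \ref{th-LM}, \eqref{eq-CS}, \eqref{eq-vol} and Lemmas \ref{lem-S} and \ref{lem-asai}, we find
$$
|\langle\varphi,\mathcal P\rangle|^2\gg\Nm\Fm^{-b_n-\eps}\,\|\Psi_\Sigma\|^2\,|P(\phi)|^2 .
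$$
The vectors $\varphi$ for distinct $\phi$ are orthogonal, and $\|\Psi\|\asymp\|\Psi_\Sigma\|\|P\|$. By Bessel's inequality, it remains to prove that $\|\mathcal P\|=\|\Psi\|$.

By the Bruhat decomposition,
$$
\|\mathcal P\|^2=\sum_\gamma\int_{N_\gamma(F)\backslash G(\BA)}\Psi(\gamma g)\overline{\Psi(g)}\,dg,\qquad N_\gamma=N\cap\gamma^{-1}N\gamma,
$$
where $\gamma$ runs over the monomial matrices in $G(F)$. We show that a non-zero term has $\gamma=1$.

For such a term, $\psi_N(\gamma u\gamma^{-1})=\psi_N(u)$ on $N_\gamma(\BA)$. So if $\gamma$ sends a simple root to a positive root, that root is simple. It follows that $\gamma$ is block antidiagonal with diagonal blocks. The sequence of block sizes is symmetric, since $\gamma$ is unitary. If there is a single block, the same identity shows that $\gamma$ is scalar.

We also have $\gamma\in N(\BA)gN(\BA)$, where $g_v$ lies in a fixed compact set for $v\in S'$, and $g_v\in G_m^+$ for $v\mid\Fm$. Away from $\Sigma$, we have $g\in\varpi^{\lambda'}K\varpi^{-\lambda}$, with $\lambda$ and $\lambda'$ of height at most $M$. Hence every minor $\Delta$ of $g$ satisfies $\prod_{w\nmid\Sigma}\max(1,|\Delta|_w)\le M^2$.

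Suppose that there are at least two blocks. The lower left block has size $j\le n/2$. Its determinant $\Delta\in E^\times$ is also the lower left $j\times j$ minor of $g$. At $v\mid\Fm$, each monomial in this minor has order at least $mj(n-j+1)\ge mn$. The product formula gives $1\ll M^2\Nm\Fm^{-2n}$, which contradicts \eqref{eq-level}.

So $\gamma$ is a scalar $z\in\RU_1(F)$, and $g$ is upper triangular with diagonal entries $z$. Then $z\equiv1\pmod\Fm$, the element $z$ is bounded at $S'$, and $z^n=\det g$. If $z\ne1$, the product formula for $z-1$ gives $1\ll M^{2/n}\Nm\Fm^{-2}$, which again contradicts \eqref{eq-level}. Hence $\gamma=1$. \qed

\subsection{On the size of the family}
Proposition \ref{prop-ls} with $P=1$ gives $|\Phi_n(\Fq)|\ll q^{b_n+\eps}$. Theorem \ref{th-many} with $r=V=1$ gives the bound for the exceptional set in Theorem \ref{th-main}. The following lower bound completes the proof of that theorem.

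\begin{prop}
If $B$ is large enough in terms of $S$, then $|\Phi_n(\Fq)|\ge q^{b_n-o(1)}$.
\end{prop}

\begin{proof}
We use a test function $f=\bigotimes f_v$. For $v\mid\Fq$ and $m=\ord_v\Fq$, let $f_v$ be the conjugate by $d_m^{-1}$ of the idempotent that projects onto $\CV_m$. It is supported in $K_v$. By Lemma \ref{lem-local}, it acts with rank at most one on each irreducible unitary representation, and it kills those of depth greater than $m-1$.

Let $f_{v_0}$ be a non-zero matrix coefficient of a supercuspidal representation, restricted to $|\det|=1$. At the other finite places take $f_v=1_{K_v}$. Fix a compact neighbourhood $\mathcal K=\mathcal K_\infty\times\prod K_v$ of the identity. Finally, fix $f_\infty\ne0$ with support so small that $\gamma=1$ is the only element of $G(F)$ for which $x^{-1}\gamma x$ lies in the support of $f*f^*$ for some $x\in\mathcal K$. One choice works for all $\Fq$. By \eqref{eq-vol}, $\|f\|_2^2=q^{b_n+o(1)}$.

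The kernel of $f$ is cuspidal. So for $x\in\mathcal K$,
$$
\sum_\pi\sum_\varphi|(\pi(f)\varphi)(x)|^2=\|f\|_2^2,
$$
where $\pi$ runs over the cuspidal spectrum and $\varphi$ over an orthonormal basis of $\pi$. The same identity holds for $zf$, when $z$ runs over a finite set of generators of the centre of the enveloping algebra. By Chebyshev's inequality, at least half of the sum comes from representations whose infinitesimal character lies in a fixed bounded set.

Integrate over $\mathcal K$. The Hilbert--Schmidt norms of the operators $\pi(f)$ are bounded uniformly in $\pi$ and $\Fq$. Hence at least $q^{b_n-o(1)}$ of these representations have $\pi(f)\ne0$.

Each of them is supercuspidal at the split place $v_0$, so its parameter is simple and generic. The parameter lies in $\Phi_n(\Fq)$ if $B$ is large. By multiplicity one and the bounded size of the local packets \cite{Mok}, each parameter arises at most $q^{o(1)}$ times.
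\end{proof}

\begin{thebibliography}{KMSW}
\footnotesize

\bibitem[AB]{AB} E. Assing and V. Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. 173 (2024); arXiv:2204.08868.

\bibitem[ABN]{ABN} E. Assing, V. Blomer and P. D. Nelson, \emph{Local analysis of the Kuznetsov formula and the density conjecture}, arXiv:2404.05561.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires}, Compos. Math. 151 (2015).

\bibitem[CHM]{CHM} W. Casselman, H. Hecht and D. Mili\v ci\'c, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000).

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compos. Math. 41 (1980).

\bibitem[Cl]{Cl} L. Clozel, \emph{On limit multiplicities of discrete series representations in spaces of automorphic forms}, Invent. Math. 83 (1986).

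\bibitem[DB]{DB} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002).

\bibitem[De]{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[GL]{GL} S. Gelbart and E. Lapid, \emph{Lower bounds for $L$-functions at the edge of the critical strip}, Amer. J. Math. 128 (2006).

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GS]{GS} N. Grbac and F. Shahidi, \emph{Endoscopic transfer for unitary groups and holomorphy of Asai $L$-functions}, Pacific J. Math. 276 (2015).

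\bibitem[HO]{HO} V. Heiermann and E. Opdam, \emph{On the tempered $L$-function conjecture}, Amer. J. Math. 135 (2013).

\bibitem[He]{He} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010).

\bibitem[JZ]{JZ} D. Jiang and L. Zhang, \emph{On the non-vanishing of the central value of certain $L$-functions: unitary groups}, J. Eur. Math. Soc. 22 (2020); arXiv:1806.04340.

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015); arXiv:1309.3190.

\bibitem[MRY]{MRY} P. Michel, D. Ramakrishnan and L. Yang, \emph{Bessel periods on $U(2,1)\times U(1,1)$, relative trace formula and non-vanishing of central $L$-values}, arXiv:2309.08490.

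\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem[Mo]{Mo} K. Morimoto, \emph{On Ichino--Ikeda type formula of Whittaker periods for unitary groups}, arXiv:2403.19166.

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[MS]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).

\bibitem[Oi]{Oi} M. Oi, \emph{Depth preserving property of the local Langlands correspondence for quasi-split classical groups in a large residual characteristic}, arXiv:1804.10901.

\bibitem[RY]{RY} M. Radziwi\l\l\ and L. Yang, \emph{Non-vanishing of twists of $\GL_4(\BA_{\mathbb Q})$ $L$-functions}, arXiv:2304.09171.

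\bibitem[Ro]{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466 (1975).

\bibitem[Vo]{Vo} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. 54 (1985).

\bibitem[Wal]{Wal} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
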